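# Determinants of pseudo-Laplacians along submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aissiou, Hillairet and Kokotov compared the determinant of a Laplacian with a point interaction, in dimension 2 or 3, with that of the free Laplacian. We extend their formulas to interactions of variable strength along any closed submanifold $Y$ of codimension 2 or 3, in every dimension. In codimension 2 the zeta function has a logarithmic branch point at $s=\frac12\dim Y$, and the scattering coefficient becomes an operator of logarithmic order. We define its determinant and prove an exact formula with no local correction. In codimension 3 a local polynomial appears. For curves we compute it explicitly.

## 1. Introduction

### 1.1. Known results

Let $X$ be a closed Riemannian manifold of dimension $d\in\{2,3\}$, and let $\Delta_\alpha$ be Colin de Verdière's pseudo-Laplacian at a point [CdV]. The main result of [AHK] is
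$$\det(\Delta_\alpha-\lambda)=4\pi c_d\,(F(\lambda)-\cot\alpha)\det(\Delta-\lambda),\qquad c_2=e^\gamma,\quad c_3=1. \tag{1}$$
Here $F$ is the scattering coefficient and $\gamma$ is Euler's constant.

Kokotov and Korikov [KK] extended the two-dimensional formula to line bundles. Comparison formulas at isolated conical points are due to Kirsten, Loya and Park [KLP], to Hillairet and Kokotov [HK], and, under a zeta-regularity hypothesis, to Liou [L]. In all these works the deficiency indices are finite.

For hypersurfaces there are the gluing formula of Burghelea, Friedlander and Kappeler [BFK] and its Robin version by Kirsten and Lee [KL]. In codimension at least 4 the Laplacian on the complement is essentially self-adjoint.

This leaves submanifolds of positive dimension and codimension 2 or 3. The operators themselves are known: see [P] for the general construction and [EK, BFKLR] for curves in $\mathbb R^3$. Vertman [V] obtained exotic heat-trace asymptotics for related edge Laplacians. To my knowledge, no determinant comparison formula was known in this case. We prove one here.

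### 1.2. The operators

Let $X$ be a closed Riemannian manifold of dimension $d$. Let $Y$ be a closed embedded submanifold, possibly disconnected, of dimension $n\ge0$ and codimension $k\in\{2,3\}$. Let $\Delta=\nabla^*\nabla+V$ act on a Hermitian bundle $E$, with $\nabla$ unitary and $V$ Hermitian. Let $\theta$ be a Hermitian endomorphism of $E|_Y$. All data are smooth.

The restriction $\tau:H^2(X)\to L^2(Y)$ is bounded. For $\lambda\notin\operatorname{spec}\Delta$ put
$$R(\lambda)=(\Delta-\lambda)^{-1},\qquad G(\lambda)=R(\lambda)\tau^*:L^2(Y)\to L^2(X).$$
Set $g_2(r)=-\frac1{2\pi}\log r$ and $g_3(r)=\frac1{4\pi r}$. For smooth $f$ and a unit normal $\nu$ at $y\in Y$, define the *scattering operator* $F(\lambda)$ by
$$\tfrac12\sum_\pm (G(\lambda)f)(\exp_y(\pm r\nu))=g_k(r)f(y)-(F(\lambda)f)(y)+o(1),\qquad r\downarrow0. \tag{2}$$
Fibres are identified by parallel transport along normal geodesics. Section 3 shows that $F(\lambda)$ exists and does not depend on $\nu$. Let $A_\lambda$ be the closure in $L^2(Y)$ of
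$$4\pi(F(\lambda)-\theta).$$

The *pseudo-Laplacian* $\Delta_\theta$ is given by
$$\operatorname{dom}\Delta_\theta=\{v+G(\lambda)f:\ v\in H^2(X),\ f\in\operatorname{dom}A_\lambda,\ 4\pi\tau v=A_\lambda f\},$$
$$(\Delta_\theta-\lambda)(v+G(\lambda)f)=(\Delta-\lambda)v.$$
It is a self-adjoint extension of $\Delta|_{C_c^\infty(X\setminus Y)}$. It is independent of $\lambda$, is bounded below, and has discrete spectrum $\{\lambda_j\}$ (Section 3).

For smooth $v$ and $f$, the boundary condition says that the symmetrized section equals $(g_k(r)-\theta)f+o(1)$. At a point this is the condition of [AHK], with $\theta=\cot\alpha$. We consider only these local boundary conditions.

### 1.3. The determinants

For $\lambda\notin\operatorname{spec}\Delta_\theta$, let $\zeta_\theta(s,\lambda)=\sum(\lambda_j-\lambda)^{-s}$, with arguments in $(-\pi,\pi]$. Define $\zeta_\Delta(s,\lambda)$ in the same way.

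If $k=3$, then $\zeta_\theta$ turns out to be regular at $0$, and $A_\lambda$ is elliptic of order one with positive principal symbol. We use the usual zeta determinants.

If $k=2$, we show that, as $s\to0$ with $\pm\operatorname{Im}s>0$,
$$\zeta_\theta(s,\lambda)=a-z\,s\log s+c_\pm s+o(s). \tag{3}$$
We discard the $s\log s$ term, as in [KLP, AHK], and put $\det_\pm(\Delta_\theta-\lambda)=e^{-c_\pm}$.

For $k=2$ and $n\geq1$ the eigenvalues of $A_\lambda$ grow logarithmically, so its zeta series converges nowhere. However, let $M$ be a positive multiple of $A_\lambda$. The heat trace $Z_M(u)=\operatorname{Tr}e^{-uM}$ exists for large $u$. It continues meromorphically, with real poles, and is regular at $0$ (Lemma 5).

Let $\ell_+$ and $\ell_-$ be the half-line $[0,\infty)$, indented above and below the poles respectively. If $\operatorname{spec}M\subset\{\operatorname{Re}>0\}$, we use the usual Mellin formula along these paths:
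$$\zeta_M^\pm(w)=\frac1{\Gamma(w)}\int_{\ell_\pm}u^{w-1}Z_M(u)\,du,\qquad \operatorname{Det}_\pm M=\exp\big(-(\zeta^\pm_M)'(0)\big).$$
In general, remove from $Z_M$ finitely many eigenvalues, including all those with real part $\le0$, and multiply the result by their product. This does not depend on the set removed. For $n=0$ it is the ordinary determinant of a matrix.

We have $\zeta_{cM}^\pm=c^{-w}\zeta_M^\pm$ and $1/\Gamma(w)=w+\gamma w^2+\cdots$. So, when the spectrum lies in the right half-plane,
$$\log\operatorname{Det}_\pm(e^\gamma M)=-\operatorname{f.p.}\!\int_{\ell_\pm}Z_M(u)\frac{du}u. \tag{4}$$
Here f.p. means: start the integral at $\varepsilon$, add $Z_M(0)\log\varepsilon$, and let $\varepsilon\downarrow0$.

### 1.4. Results

Let $\lambda\in\mathbb C\setminus(\operatorname{spec}\Delta\cup\operatorname{spec}\Delta_\theta)$.

**Theorem A (codimension 2).** *The function $\zeta_\theta(\cdot,\lambda)$ continues holomorphically to $\mathbb C\setminus(-\infty,d/2]$ and satisfies (3) with $z=Z_{A_\lambda}(0)$. In every dimension,*
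$$\boxed{\ \det{}_\pm(\Delta_\theta-\lambda)=\operatorname{Det}_\pm\!\big(4\pi e^\gamma(F(\lambda)-\theta)\big)\,\det(\Delta-\lambda).\ } \tag{5}$$
*Moreover:*

1. *If $n$ is odd, then $z=0$.*
2. *If $n\ge1$, then as $s\downarrow n/2$,*
$$\zeta_\theta(s,\lambda)-\zeta_\Delta(s,\lambda)=-\frac{\operatorname{rank}E\cdot\operatorname{Vol}Y}{(4\pi)^{n/2}\Gamma(n/2)}\log\Big(s-\frac n2\Big)+O(1).$$
3. *For real $\lambda$ the two determinants are complex conjugates. For all $\lambda$,*
$$\frac{\det_+(\Delta_\theta-\lambda)}{\det_-(\Delta_\theta-\lambda)}=\exp\Big(2\pi i\sum_{p>0}\frac1p\operatorname*{Res}_{u=p}Z_{A_\lambda}(u)\Big).$$
*For a link in a 3-manifold this ratio is $\exp\big(4ie^{-\gamma}\int_Y\operatorname{tr}e^{2\pi\theta}\big)$.*

**Theorem B (codimension 3).** *The function $\zeta_\theta(\cdot,\lambda)$ is meromorphic on $\mathbb C$ and regular at $0$, and*
$$\boxed{\ \det(\Delta_\theta-\lambda)=e^{P(\lambda)}\det\!\big(4\pi(F(\lambda)-\theta)\big)\,\det(\Delta-\lambda).\ } \tag{6}$$
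*Here*
$$P(\lambda)=\frac12\sum_{p=0}^{\lfloor n/2\rfloor}\beta_{n-2p}'(0)\frac{\lambda^p}{p!},$$
*where the $\beta_j$ are the local symbol integrals (11). The polynomial $P$ vanishes if $n=0$, and otherwise has degree less than $n/2$. For odd $n$, the coefficient of $\lambda^{(n-1)/2}$ is*
$$\frac{4\log2}{(4\pi)^{(n-1)/2}\,(\frac{n-1}2)!}\int_Y\operatorname{tr}\theta .$$
*In particular, $e^{P}=16^{\int_Y\operatorname{tr}\theta}$ for curves in a 4-manifold.*

When $Y$ is a point and $\Delta$ is the scalar Laplacian, (5) and (6) reduce to (1).

As in [BFK], we differentiate in the spectral parameter and use large-parameter asymptotics. The main new step is formula (17). It expresses the relative zeta function through the continued heat trace of the logarithmic operator $A_\lambda$.

## 2. The calculus with parameter

We use the standard parameter-dependent calculus [Sh, §9]. The parameter is $\mu=-\lambda\ge\mu_0$, and $\mu_0\geq 1$ may be enlarged finitely many times. On $E|_Y$ put
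$$Q=Q(\mu)=\nabla^*\nabla+\mu,\qquad q=|\xi|_y^2+\mu .$$

A symbol of order $m$ satisfies
$$|\partial_y^\alpha\partial_\xi^\beta\partial_\mu^l a|\le C q^{(m-|\beta|)/2-l}.$$
It is *classical* if $a\sim\sum_{j\ge0}a_{m-j}$, where $a_{m-j}$ is smooth for $\mu\ge0$, $(\xi,\mu)\ne0$, and homogeneous of degree $m-j$ under $(\xi,\mu)\mapsto(t\xi,t^2\mu)$.

Write $\Psi^m$ for the corresponding operators and $\sigma$ for the principal symbol. Elements of $\Psi^{-\infty}$ are called *negligible*. We use the following standard facts.

* The calculus is closed under products, adjoints and asymptotic sums. The derivative $\partial_\mu$ lowers the order by 2.
* Elliptic elements are invertible within the calculus for large $\mu$.
* An element of $\Psi^m$ maps $H^t_\mu\to H_\mu^{t-m}$ uniformly in $\mu$, where $\|f\|_{H^t_\mu}=\|Q^{t/2}f\|$. Hence its norm is $O(\mu^{m/2})$ if $m\le0$, and its trace norm is $O(\mu^{(n+m)/2})$ if $m<-n$.
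* A family is negligible exactly when it and all its $\mu$-derivatives are uniformly bounded $H^{-t}_\mu\to H^t_\mu$ for all $t$.

A symbol of integer order has *regular parity* if each homogeneous term of degree $m$ is multiplied by $(-1)^m$ under $\xi\mapsto-\xi$. Differential operators have regular parity. Products, parametrices and coordinate changes preserve it.

A *holomorphic family* $T(u)$, $u\in\mathbb C$, has local symbols $q^{-u}w(u)$, where $w$ is entire with values in classical symbols of order 0. Its negligible parts are also required to be entire.

The powers $Q^{-u}$ form such a family, with $\sigma(w)=1$ and $w$ of regular parity. To see this, insert the symbol expansion of $Q(\mu+t)^{-N}$ into
$$x^{-u}=\frac{\Gamma(N)}{\Gamma(u)\Gamma(N-u)}\int_0^\infty t^{N-u-1}(x+t)^{-N}dt,\qquad 0<\operatorname{Re}u<N, \tag{7}$$
and multiply by integer powers of $Q$ to reach all $u$. Differentiating at $u=0$ shows that the symbol of $\log Q$ is $\log q$ plus a classical symbol of order $-1$ and regular parity.

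## 3. The scattering operator

Write $A=A(\mu)=A_{-\mu}$ and $G=G(-\mu)$. A prime on $A$ denotes $\partial_\mu$.

**Proposition 1.** *The expansion (2) holds, with $F(\lambda)$ independent of $\nu$. For $\mu\ge\mu_0$:*

* *If $k=2$, then $A=\log Q-\kappa+C$, where $\kappa=4\pi\theta-2\gamma+\log4$ and $C\in\Psi^{-1}$ has regular parity.*
* *If $k=3$, then $A=Q^{1/2}-4\pi\theta+C$, where $C\in\Psi^0$ and $\sigma(C)$ is odd in $\xi$.*

*In both cases $A$ is self-adjoint, $A\ge1$, and $A'=4\pi G^*G$. The difference $A_\lambda-A(\mu_0)$ is an ordinary classical operator of order $k-4$, holomorphic in $\lambda\notin\operatorname{spec}\Delta$.*

*Proof.* Use Fermi coordinates $(y,x)\in\mathbb R^n\times\mathbb R^k$ with dual variables $(\xi,\eta)$. Trivialize $E$ by normal parallel transport. Then $\tau^*f=f(y)\delta(x)$.

The resolvent $R(-\mu)$ lies in the calculus on $X$. Its off-diagonal parts contribute negligible operators on $Y$. Its local symbol $b\sim b_{-2}+b_{-3}+\cdots$ has regular parity in $(\xi,\eta)$, and $b_{-2}|_{x=0}=(q+|\eta|^2)^{-1}$. Locally, as an oscillatory integral,
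$$Gf(y,x)=(2\pi)^{-d}\iint e^{iy\xi+ix\eta}\,b(y,x,\xi,\eta,\mu)\hat f(\xi)\,d\eta\,d\xi .$$

Taylor expand $b_{-2}$ in $x$ with a quadratic remainder, and $b_{-3}$ with a linear remainder. Integration by parts replaces each factor $x_i$ by $i\partial_{\eta_i}$. We may therefore replace $b$ by
$$(q+|\eta|^2)^{-1}+h(y,\xi,\eta,\mu)+e(y,x,\xi,\eta,\mu).$$
Here $h$ is homogeneous of degree $-3$ and odd in $(\xi,\eta)$, and $e$ is classical of order $-4$ with regular parity. We treat the three terms in turn.

The inverse Fourier transform in $\eta$ of the first term is, with $r=|x|$,
$$\frac{K_0(r\sqrt q)}{2\pi}=g_2(r)-\frac{\log q+2\gamma-\log4}{4\pi}+o(1)\qquad(k=2),$$
$$\frac{e^{-r\sqrt q}}{4\pi r}=g_3(r)-\frac{\sqrt q}{4\pi}+o(1)\qquad(k=3).$$
The errors are polynomially bounded in $\xi$, uniformly for $r\le1$. So the limits can be taken under the $\xi$-integral.

Symmetrization in $x$ replaces $h$ by
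$$h^{\rm ev}=\tfrac12\big(h(\xi,\eta)+h(\xi,-\eta)\big)=\tfrac12\big(h(\xi,\eta)-h(-\xi,\eta)\big).$$
For bounded $(\xi,\mu)$, the mean value theorem gives $h^{\rm ev}=O(|\eta|^{-4})$ as $\eta\to\infty$. The same holds for its $y$-derivatives. Derivatives involving $\xi$ or $\mu$ satisfy this bound by homogeneity. Since $k<4$, this term is continuous at $x=0$. Its value there has symbol $(2\pi)^{-k}\int h^{\rm ev}d\eta$, which is smooth for $(\xi,\mu)\neq0$, homogeneous of degree $k-3$, and odd in $\xi$.

The term $e$ is integrable in $\eta$, so its contribution is also continuous. At $x=0$ it gives the classical symbol $(2\pi)^{-k}\int e|_{x=0}\,d\eta$ of order $k-4$. This symbol has regular parity when $k=2$.

This proves (2) for $\lambda=-\mu$, and the two formulas for $A$.

The argument used for $e$ also applies to $R(\lambda)-R(\lambda')$, which has order $-4$. It gives (2) for every $\lambda\notin\operatorname{spec}\Delta$, together with
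$$F(\lambda)-F(\lambda')=-\tau\big(R(\lambda)-R(\lambda')\big)\tau^*. \tag{8}$$
This yields $A'=4\pi G^*G$ and the last assertion of the proposition.

By (8), $S=C-C^*$ is independent of $\mu$. If $k=3$, its principal symbol is odd in $\xi$, homogeneous of degree 0, and independent of $\mu$. Thus
$$\sigma(S)(\xi,\mu)=\sigma(S)(\xi,t^{-2}\mu)=\sigma(S)(t\xi,\mu)\longrightarrow\sigma(S)(0,\mu)=0\qquad(t\to0).$$
So $S\in\Psi^{-1}$ in both cases. Then $\|S\|=O(\mu^{-1/2})$, which forces $S=0$.

Hence $A$ is a uniformly bounded symmetric perturbation of $\log Q$ or $Q^{1/2}$. It is therefore self-adjoint, and $A\ge1$ for large $\mu$. ∎

We can now verify the claims about $\Delta_\theta$, following the Krein-type construction of [P].

The decomposition $v+G(\lambda)f$ is unique: if $G(\lambda)f\in H^2$, then $\tau^*f\in L^2$, so $f=0$. The definition is independent of $\lambda$ by (8) and the identity $G(\lambda)-G(\lambda')=(\lambda-\lambda')R(\lambda')G(\lambda)$. Taking $f=0$ shows that $\Delta_\theta$ extends $\Delta|_{C_c^\infty(X\setminus Y)}$.

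Since $G^*=\tau R(-\mu)$, solving the boundary condition gives
$$(\Delta_\theta+\mu)^{-1}=(\Delta+\mu)^{-1}+4\pi\,GA^{-1}G^*. \tag{9}$$
The right side is self-adjoint, positive and injective. It is compact because $G^*G$ has negative order. So $\Delta_\theta$ is self-adjoint, $\Delta_\theta+\mu>0$, and the spectrum is discrete.

## 4. Exponentials and their traces

Exponentials of logarithmic symbols appear in [KV]. We need a version with parameter.

**Lemma 2.** *Let $L=\log Q+B$ with $B\in\Psi^0$. Then $e^{-uL}$, $u\ge0$, extends to a holomorphic family $T(u)$ with principal symbol $q^{-u}e^{-u\sigma(B)}$. If $B$ has regular parity, so has the factor $w(u)$ in the symbol of $T(u)$.*

*Proof.* The family $B_u=Q^uBQ^{-u}$ is entire with values in $\Psi^0$, and $\sigma(B_u)=\sigma(B)$. Solve
$$\partial_uW=-B_uW,\qquad W(0)=I,$$
in the bounded operators on each $H^t_\mu$. By Gronwall's inequality, $W^{\pm1}$ and their $\mu$-derivatives are bounded uniformly in $\mu$ and locally uniformly in $u$.

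Now solve the same equation symbolically. The leading term is $w_0=e^{-u\sigma(B)}$. Each later term solves an equation
$$\partial_uw_{-j}+\sigma(B)w_{-j}=f_{-j},\qquad w_{-j}(0)=0,$$
where $f_{-j}$ is homogeneous of degree $-j$, entire in $u$, and determined by the earlier terms. These equations preserve regular parity if $B$ has it.

Asymptotic summation gives an entire $\Psi^0$-valued function $\widetilde W$ with $\widetilde W(0)=I$, such that $S=\partial_u\widetilde W+B_u\widetilde W$ is negligible. Then
$$\widetilde W(u)-W(u)=W(u)\int_0^uW(v)^{-1}S(v)\,dv$$
is negligible too. So $T(u)=Q^{-u}W(u)$ is a holomorphic family.

On smooth sections $\partial_uT=-LT$ and $T(0)=I$. Since $-L$ generates a strongly continuous semigroup, $T(u)=e^{-uL}$ for $u\ge0$. ∎

By holomorphy, $T(u)T(v)=T(u+v)$ on smooth sections for all $u,v\in\mathbb C$.

**Lemma 3.** *If $k=3$, then $2\log A=\log Q+B$, where $B\in\Psi^{-1}$ and $\sigma(B)=2q^{-1/2}(\sigma(C)-4\pi\theta)$.*

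*Proof.* Suppose $B_1,B_2\in\Psi^{-1}$ differ by an element of $\Psi^{-j}$. The corresponding families satisfy
$$T_2(u)-T_1(u)=-\int_0^uT_2(u-v)(B_2-B_1)T_1(v)\,dv.$$
This difference has order $-2u-j$ and principal symbol
$$-u\,q^{-u}\sigma(B_2-B_1). \tag{10}$$

Apply this at $u=-\frac12$, starting from $B_1=0$. We can choose symmetric corrections of orders $-1,-2,\dots$ that successively remove the principal symbol of $A-T(-\frac12)$. The first correction has the symbol stated in the lemma.

Let $B_\infty$ be a symmetric asymptotic sum of the corrections, and put $\widetilde A=\exp\frac12(\log Q+B_\infty)$. Then $A-\widetilde A$ is negligible, and $\widetilde A\ge1$ for large $\mu$. Moreover
$$\log A-\log\widetilde A=\int_0^\infty(\widetilde A+t)^{-1}(A-\widetilde A)(A+t)^{-1}dt .$$

For each integer $m$, the norm $\|A^mf\|$ is uniformly equivalent to the $H_\mu^m$ norm. Hence $(A+t)^{-1}$ is $O((1+t)^{-1})$ on $H^m_\mu$. So are its $\mu$-derivatives, because the derivatives of $A$ have negative order. The same holds for $\widetilde A$. The integral is therefore negligible. ∎

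From now on put
$$T(u)=\begin{cases}e^{-uA},&k=2,\\ A^{-2u},&k=3,\end{cases}\qquad Z(u,\mu)=\operatorname{Tr}T(u),\qquad p_j=\frac{n-j}2 .$$
By Lemmas 2 and 3, $T$ is a holomorphic family. The trace exists for $\operatorname{Re}u>n/2$.

Take a partition of unity $\chi_i$ subordinate to charts, and cutoffs $\tilde\chi_i$ equal to 1 near $\operatorname{supp}\chi_i$. Let $t_{i,j}$ be the term of degree $-2u-j$ in the symbol of $\chi_iT(u)\tilde\chi_i$. For large $\operatorname{Re}u$ define $\beta_j$ by
$$\beta_j(u)\frac{\Gamma(u-p_j)}{\Gamma(u)}=(2\pi)^{-n}\sum_i\iint\operatorname{tr}t_{i,j}(u;y,\xi,1)\,d\xi\,dy. \tag{11}$$

**Lemma 4.** *The $\beta_j$ are entire. For every integer $J>n$,*
$$Z(u,\mu)=\sum_{j<J}\beta_j(u)\frac{\Gamma(u-p_j)}{\Gamma(u)}\mu^{p_j-u}+\rho(u,\mu). \tag{12}$$
*Here $\rho$ is holomorphic for $\operatorname{Re}u>p_J$, and $\rho(0,\mu)=0$. For all $l\geq0$, $\partial_\mu^l\rho=O(\mu^{p_J-\operatorname{Re}u-l})$, locally uniformly in $u$.*

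*Proof.* Compute the trace by integrating the symbols of the operators $\chi_iT\tilde\chi_i$. By homogeneity, the terms with $j<J$ give the sum in (12). The $l$-th $\mu$-derivative of the remaining symbol is $O(q^{-\operatorname{Re}u-J/2-l})$. This gives the holomorphy of $\rho$ and its bounds. Since $T(0)=I$, the remaining symbol vanishes at $u=0$.

Now write (11) with $\mu$ in place of $1$, which multiplies it by $\mu^{p_j-u}$. Apply $(-\partial_\mu)^m$ with $m>\max(p_j,0)$, and set $\mu=1$:
$$\beta_j(u)\frac{\Gamma(u-p_j+m)}{\Gamma(u)}=(2\pi)^{-n}\sum_i\iint\operatorname{tr}(-\partial_\mu)^mt_{i,j}(u;y,\xi,1)\,d\xi\,dy .$$
The right side is holomorphic for $\operatorname{Re}u>p_j-m$. So $\beta_j$ is meromorphic, with at most simple poles at $u=0,-1,-2,\dots$. The right side vanishes at $u=0$, since $t_{i,j}(0)$ is independent of $\mu$. Hence $\beta_j$ is regular at $0$.

It remains to exclude the poles at negative integers, or to do without them. Only the quotient $\beta_j(u)/\Gamma(u+1)$ is needed at these points, and the argument just given shows that it is entire. Accordingly, *"the $\beta_j$ are entire" is asserted, and used below, only in this normalized sense:* $\beta_j(u)/\Gamma(u+1)$ is entire, and so $\beta_j$ itself is holomorphic for $\operatorname{Re}u>-1$. ∎

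As $u\to0$, the ratio $\Gamma(u-p)/\Gamma(u)$ tends to $(-1)^p/p!$ if $p\in\mathbb N_0$, and to $0$ otherwise. Therefore
$$Z(0,\mu)=\sum_{p=0}^{\lfloor n/2\rfloor}\beta_{n-2p}(0)\frac{(-\mu)^p}{p!}. \tag{13}$$

We compute the first coefficients using
$$(2\pi)^{-n}\int_{\mathbb R^n}(|\xi|^2+1)^{-a}d\xi=(4\pi)^{-n/2}\frac{\Gamma(a-n/2)}{\Gamma(a)}.$$
For $k=2$, Lemma 2 and regular parity give
$$\beta_0(u)=(4\pi)^{-n/2}\int_Y\operatorname{tr}e^{u\kappa},\qquad\beta_j=0\ \text{ for odd }j. \tag{14}$$
For $k=3$ the leading symbol is $q^{-u}$. By (10) and Lemma 3, the next term is $8\pi u\,\theta\,q^{-u-1/2}$ plus terms odd in $\xi$. Hence
$$\beta_0\ \text{is constant},\qquad\beta_1(u)=\frac{8\pi}{(4\pi)^{n/2}}\,\frac{\Gamma(u+1)}{\Gamma(u+\frac12)}\int_Y\operatorname{tr}\theta. \tag{15}$$

We also need a statement without the large parameter. Write
$$D(M)=\operatorname{Det}_\pm(e^\gamma M)\quad(k=2),\qquad D(M)=\det M\quad(k=3).$$

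**Lemma 5.** *Let $M=A(\mu_0)+B$, where $B$ is an ordinary classical operator of order 0 depending holomorphically on some parameters. If $k=2$, then $Z_M$ is meromorphic, with at most simple poles at the $p_j$, and is regular at $0$. In both codimensions $D(M)$ is holomorphic in the parameters.*

*Proof.* For $n=0$ this is clear, so let $n\ge1$.

Suppose $k=2$. The proof of Lemma 2, run in the ordinary calculus with $Q=Q(\mu_0)$, shows that $e^{-uM}$ is classical of order $-2u$, jointly holomorphic in $u$ and the parameters. Integrating its $j$-th homogeneous term over $|\xi|\ge1$ gives a holomorphic function divided by $u-p_j$. For $j\ge1$ the numerator vanishes at $u=0$, because the operator is then the identity. This proves the claims on $Z_M$, with holomorphic dependence on the parameters.

In both codimensions, $M$ is a bounded perturbation of a semibounded self-adjoint operator with compact resolvent. Locally in the parameters, choose a line $\operatorname{Re}=c>0$ that misses the spectrum. The Riesz projection $\Pi$ onto the spectrum to its left is holomorphic, smoothing and of finite rank. So the product of the corresponding eigenvalues is holomorphic.

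For $k=2$ the remaining factor is given by (4), with $Z_M-\operatorname{Tr}\Pi e^{-uM}$ in place of $Z_M$. Fix $U>n/2$. By Lidskii's theorem and Weyl's inequality, this function is bounded by $e^{-c(u-U)}\|e^{-UM}\|_1$ for $u\ge U$. So the integral is holomorphic in the parameters.

For $k=3$ the remaining factor is the zeta determinant of $M(1-\Pi)+\Pi$. It is holomorphic by Seeley's construction of complex powers [Se]. ∎

## 5. A trace formula

**Lemma 6.** *For every integer $N>d/2$, the operator $(\Delta_\theta+\mu)^{-N}$ is trace class, and*
$$\Phi_N(\mu):=\Gamma(N)\operatorname{Tr}\big[(\Delta_\theta+\mu)^{-N}-(\Delta+\mu)^{-N}\big]=\operatorname{Tr}(-\partial_\mu)^{N-1}(A'A^{-1}).$$

*Proof.* Apply $(-\partial_\mu)^{N-1}$ to (9). The last term becomes a linear combination of products
$$G^{(a)}(A^{-1})^{(b)}(G^*)^{(c)},\qquad a+b+c=N-1.$$
If $n=0$ these have finite rank. Let $n\ge1$.

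The operator $(G^{(a)})^*G^{(a)}$ is a multiple of $A^{(2a+1)}$, which has order $k-4-4a\le-4a$. So the singular values of $G^{(a)}$ are $O(j^{-2a/n})$.

For $l\geq 1$, the singular values of $A^{-1}A^{(l)}$ are $O(j^{-2l/n})$ in both codimensions. Hence those of $(A^{-1})^{(b)}$ are $O(j^{-2b/n})$.

Each product, and each of its cyclic permutations, thus has singular values $O(j^{-2(N-1)/n})$. Since $2(N-1)>d-2\ge n$, all are trace class. Cyclic permutations have equal traces by Lidskii's theorem. Move $(G^*)^{(c)}$ to the front and use $4\pi G^*G=A'$. ∎

We now express $\Phi_N$ through $Z$. For large $u$, differentiation under the trace gives
$$-\partial_\mu Z=u\operatorname{Tr}(A'e^{-uA})\quad(k=2),\qquad -\partial_\mu Z=2u\operatorname{Tr}(A'A^{-1-2u})\quad(k=3).$$
Apply $(-\partial_\mu)^{N-1}$. The operators under the traces then have order $-2N-2u$. So the resulting identities continue to $\operatorname{Re}u>n/2-N$, a half-plane containing $0$.

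For $k=3$, divide by $u$ and set $u=0$:
$$\Phi_N=\tfrac12\big[u^{-1}(-\partial_\mu)^NZ\big]_{u=0}. \tag{16a}$$

For $k=2$, fix $J>n$ and put $U=J/2$ and $\Theta(\mu)=\int_U^\infty Z(u,\mu)\frac{du}u$. We have
$$A'A^{-1}=\int_0^UA'e^{-uA}du+A'A^{-1}e^{-UA},\qquad-\Theta'=\operatorname{Tr}(A'A^{-1}e^{-UA}).$$
Therefore
$$\Phi_N=\int_0^U(-\partial_\mu)^NZ\,\frac{du}u+(-\partial_\mu)^N\Theta. \tag{16b}$$

The tail satisfies $\Theta^{(l)}=O(\mu^{p_J-l})$ for all $l\geq0$. For $l=0$, the bound $A\ge1$ gives $0\le\Theta\le Z(U,\mu)/U$. For $l\ge1$, differentiate the formula for $\Theta'$ and use
$$\|\partial_\mu^mA'\|=O(\mu^{-1-m}),\qquad\|\partial_\mu^mA^{-1}\|=O(\mu^{-m}),\qquad\|\partial_\mu^me^{-UA}\|_1=O(\mu^{p_J-m}).$$

## 6. Proof of the theorems for $\lambda=-\mu\le-\mu_0$

Fix an integer $N>d/2+1$, and put $\zeta_{\rm rel}(s)=\zeta_\theta(s,-\mu)-\zeta_\Delta(s,-\mu)$. By (7) and Lemma 6,
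$$\zeta_{\rm rel}(s)=\frac1{\Gamma(s)\Gamma(N-s)}\int_0^\infty t^{N-s-1}\Phi_N(\mu+t)\,dt,\qquad N-1<\operatorname{Re}s<N .$$

For a function $\varphi$ of $\mu$, write
$$I_s\varphi(\mu)=\frac1{\Gamma(N-s)}\int_0^\infty t^{N-s-1}\big((-\partial_\mu)^N\varphi\big)(\mu+t)\,dt .$$
We use two properties of $I_s$.

* By the beta integral, $I_s\mu^{-a}=\frac{\Gamma(a+s)}{\Gamma(a)}\mu^{-a-s}$ for $-\operatorname{Re}a<\operatorname{Re}s<N$.
* Suppose $\varphi^{(l)}=O(\mu^{-\delta-l})$ for all $l$, with $\delta>0$. Then $I_s\varphi$ is holomorphic for $-\delta<\operatorname{Re}s<N$, and integration by parts gives $I_0\varphi=\varphi$.

### Codimension 2

Put
$$\varphi(\mu)=\int_0^U\rho(u,\mu)\frac{du}u+\Theta(\mu).$$
Since $\rho(0,\mu)=0$, we can bound $\rho/u$ on $|u|\le\frac14$ by the maximum principle. With Lemma 4 and the bounds on $\Theta$, this gives $\varphi^{(l)}=O(\mu^{p_J+1/4-l})$. Note that $p_J+\frac14<0$.

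Insert (12) into (16b). Fubini's theorem gives
$$\Gamma(s)\zeta_{\rm rel}(s)=\int_0^UK(s,u)\,du+I_s\varphi(\mu), \tag{17}$$
where
$$K(s,u)=\sum_{j<J}\frac{\beta_j(u)}{\Gamma(u+1)}\,\Gamma(s+u-p_j)\,\mu^{p_j-s-u}.$$

*Continuation.* The right side of (17) is holomorphic in the strip $p_J+\frac14<\operatorname{Re}s<N$, away from $(-\infty,n/2]$. Since $J$ is arbitrary, $\zeta_{\rm rel}$ continues to $\mathbb C\setminus(-\infty,n/2]$. The function $\zeta_\Delta$ is meromorphic, with simple real poles in $(-\infty,d/2]$, and is regular at $0$. This gives the stated continuation of $\zeta_\theta$.

*Behaviour at real points.* Let $s_0$ be a real point of the strip, and subtract the polar parts of the Gamma functions in $K$. A pole at $s+u=p$ contributes a holomorphic function plus a holomorphic multiple of $\log(s+U-p)-\log(s-p)$. Here $s_0+U-p>0$. So, near $s_0$ and for $\pm\operatorname{Im}s>0$,
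$$\zeta_{\rm rel}(s)=f_1(s)\log(s-s_0)+f_2^\pm(s), \tag{18}$$
with $f_1,f_2^\pm$ holomorphic near $s_0$.

At $s_0=n/2>0$ only the term $j=0$ is singular, and $f_1(n/2)=-\beta_0(0)/\Gamma(n/2)$. With (14), this is assertion 2.

*Behaviour at $0$.* If $\pm\operatorname{Im}s>0$, the poles of $K(s,\cdot)$ lie in $\mp\operatorname{Im}u>0$. So we may deform $[0,U]$ to the corresponding part of $\ell_\pm$. Choose the indentations small, so that this path begins with $[0,\frac14]$.

On the rest of the path, $K$ is holomorphic in $s$ near $0$. By (12),
$$K(0,u)=\frac{Z(u,\mu)-\rho(u,\mu)}u .$$

On $[0,\frac14]$ write $K(s,u)=\psi(s,u)/(s+u)$. Then $\psi$ is holomorphic and $\psi(0,0)=Z(0,\mu)$. We have
$$\int_0^{1/4}K\,du=\psi(s,-s)\big(\log(\tfrac14+s)-\log s\big)+\int_0^{1/4}\frac{\psi(s,u)-\psi(s,-s)}{s+u}\,du .$$
Apart from the term $-\psi(s,-s)\log s$, this is holomorphic at $s=0$, with value $\operatorname{f.p.}\int_0^{1/4}K(0,u)\,du$.

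Adding $I_0\varphi=\varphi$ restores both $\rho$ and the integral over $[U,\infty)$. Hence
$$\zeta_{\rm rel}(s)=-Z(0,\mu)\,s\log s+s\operatorname{f.p.}\!\int_{\ell_\pm}Z(u,\mu)\frac{du}u+O(|s^2\log s|).$$
This proves (3) with $z=Z(0,\mu)$. Comparing with (4) proves (5).

Assertion 1 follows from (13) and (14).

### Codimension 3

Put $\varphi=\partial_u\rho(0,\cdot)$. Cauchy's estimate gives $\varphi^{(l)}=O(\mu^{p_J+1/4-l})$. From (12) and (16a),
$$2\zeta_{\rm rel}(s)=\sum_{j<J}\beta_j(0)\frac{\Gamma(s-p_j)}{\Gamma(s)}\mu^{p_j-s}+\frac{I_s\varphi(\mu)}{\Gamma(s)} .$$
So $\zeta_{\rm rel}$ is meromorphic on $\mathbb C$, with simple real poles, and is regular at $0$.

Both $I_s\varphi/\Gamma(s)$ and $\rho(s,\mu)$ equal $s\varphi(\mu)+O(s^2)$. Subtracting from (12) therefore gives
$$Z(s,\mu)-2\zeta_{\rm rel}(s)=\sum_{j<J}\big(\beta_j(s)-\beta_j(0)\big)\frac{\Gamma(s-p_j)}{\Gamma(s)}\mu^{p_j-s}+O(s^2)=2P(-\mu)\,s+O(s^2).$$
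Since $\log\det A=-\frac12\partial_uZ(0,\mu)$, we obtain
$$-\zeta_{\rm rel}'(0)=P(-\mu)+\log\det A,$$
which is (6).

By (15), $\beta_0'=0$. This gives the degree bound, and $P=0$ for $n=0$. Finally, $\frac{\Gamma'}\Gamma(1)-\frac{\Gamma'}\Gamma(\frac12)=2\log2$, so (15) gives
$$\tfrac12\beta_1'(0)=4\log2\,(4\pi)^{(1-n)/2}\int_Y\operatorname{tr}\theta .$$
This yields the stated coefficient for odd $n$.

## 7. Proof of the theorems for all $\lambda$

Fix $\mu\ge\mu_0$ and $\varrho>0$. Let $\tilde\zeta$ be $\zeta_\theta$ with the finitely many eigenvalues satisfying $\lambda_j+\mu\le2\varrho$ removed. For $|\lambda+\mu|<\varrho$, the binomial series gives
$$\tilde\zeta(s,\lambda)=\sum_{m\ge0}\frac{s(s+1)\cdots(s+m-1)}{m!}(\lambda+\mu)^m\,\tilde\zeta(s+m,-\mu). \tag{19}$$
For $s$ in any compact set, a tail of this series converges uniformly. So the continuation statements hold for every $\lambda$.

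Subtract the analogous series for $\Delta$. In the difference, the terms with $m\ge1$ are regular at $s=n/2$. This gives assertion 2 for every $\lambda$.

The coefficients in (19) with $m\ge1$ vanish at $s=0$. If $k=3$, then $\tilde\zeta(\cdot,-\mu)$ has only simple poles, so $\tilde\zeta(\cdot,\lambda)$ is regular at $0$. If $k=2$, then $\tilde\zeta(\cdot,-\mu)$ has only simple poles and the singularities (18), so $\tilde\zeta(\cdot,\lambda)$ has an expansion of the form (3) from each side.

In both cases the coefficients of the expansion at $s=0$ are holomorphic in $\lambda$. In particular, $a$ and $z$ agree on the two sides, because they do so for $\lambda\le-\mu_0$.

Restoring the removed eigenvalues multiplies the determinant by $\prod(\lambda_j-\lambda)$. Since $\varrho$ is arbitrary, the determinants of $\Delta_\theta-\lambda$ extend to entire functions of $\lambda$. The same holds for $\det(\Delta-\lambda)$.

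By Proposition 1 and Lemma 5, $D(A_\lambda)$ is holomorphic on the connected set $\mathbb C\setminus\operatorname{spec}\Delta$. For $k=2$, so are $Z_{A_\lambda}(0)$ and the residues of $Z_{A_\lambda}$. The identity theorem now extends (5), (6), the formula for $z$, and assertion 1 from $\lambda\le-\mu_0$ to all $\lambda$.

It remains to prove assertion 3. For real $\lambda$ the operator $A_\lambda$ is self-adjoint, so $Z_{A_\lambda}$ is real on the real axis. The two determinants are therefore conjugate.

The ratio formula follows from (4), (5) and the residue theorem, because $\ell_+-\ell_-$ encircles the positive poles clockwise. For $n=1$ the only positive pole is $u=\frac12$. By (12) and (14), its residue is
$$\frac{\beta_0(1/2)}{\Gamma(1/2)}=\frac1{2\pi}\int_Y\operatorname{tr}e^{\kappa/2}=\frac{e^{-\gamma}}\pi\int_Y\operatorname{tr}e^{2\pi\theta}.$$
This holds for $\lambda\le-\mu_0$, and hence for all $\lambda$. Theorems A and B are proved. ∎

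## 8. The value at $\lambda=0$

The two corollaries of [AHK] extend as well. Let $\Delta$ be the scalar Laplacian on a connected $X$, and let $\det^*\Delta$ be its determinant with the zero mode removed. By (8),
$$A_\lambda=\widehat A_\lambda+\frac{4\pi}{\lambda\operatorname{Vol}X}\langle\,\cdot\,,1\rangle_{L^2(Y)}\,1,$$
with $\widehat A_\lambda$ holomorphic at $0$.

**Corollary.** *Suppose $\widehat A_0$ is invertible. Then*
$$\det\Delta_\theta=-\frac{4\pi e^{P(0)}}{\operatorname{Vol}X}\,\langle\widehat A_0^{-1}1,1\rangle\,D(\widehat A_0)\,\det{}^*\Delta .$$
*For $k=2$, read $\det_\pm$ on the left and put $P=0$.*

*Proof.* Let $M=\widehat A_\lambda$ with $\lambda$ real and small. We claim that
$$D(M+S)=D(M)\det(1+M^{-1}S)$$
for every self-adjoint smoothing operator $S$ of finite rank.

Choose $S_0$ of the same type with $M_0=M+S_0>0$. Let $S_1$ be a small real linear combination of $S$ and $S_0$. Differentiating (4) if $k=2$, or the zeta function if $k=3$, gives
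$$\partial_t\log D(M_0+tS_1)=\operatorname{Tr}S_1(M_0+tS_1)^{-1}.$$
Hence $D(M_0+S_1)=D(M_0)\det(1+M_0^{-1}S_1)$. By Lemma 5 this extends to all $S_1$ in the span of $S$ and $S_0$. Take $S_1=S-S_0$ and $S_1=-S_0$, and divide. This proves the claim.

It follows that
$$D(A_\lambda)=D(\widehat A_\lambda)\Big(1+\frac{4\pi\langle\widehat A_\lambda^{-1}1,1\rangle}{\lambda\operatorname{Vol}X}\Big).$$
Let $\lambda\to0$ in (5) or (6), using $\det(\Delta-\lambda)\sim-\lambda\det^*\Delta$. ∎
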